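\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sumflat}{\mathop{\sum\nolimits^\flat}\limits}

\begin{document}

\title[Extreme central values: a short proof]{A short proof of extreme
central values of quadratic Dirichlet $L$-functions with prime conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, unconditional and effective proof of the theorem of Fan, Hua
and Xie on large values of $L(\frac12,\chi_p)$ for primes $p\equiv1\pmod 8$,
and we raise their constant from $\sqrt{8/45}$ to $1/\sqrt2$. After a small
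change in the support of the resonator, one zero-density estimate controls the
off-diagonal terms, and exceptional zeros need no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a fundamental discriminant $d$, let $\chi_d=(\frac{d}{\cdot})$.
Jutila \cite{Ju81} evaluated the first moment of $L(\frac12,\chi_d)$, both over
all $d$ and over prime conductors. By mollifying moments, Soundararajan
\cite{So00} showed that a positive proportion of these values are nonzero, and
Baluyot and Pratt \cite{BP22} did the same for prime conductors.

Large values are detected by weighting the first moment with a resonator.
Soundararajan \cite{So08} proved in this way that $\log|L(\frac12,\chi_d)|$
reaches $(c+o(1))\sqrt{\log X/\log\log X}$ for some $X<|d|\le 2X$, with
$c=1/\sqrt5$. Fan, Hua and Xie \cite[Theorem 1.1]{FHX} obtained
$c=\sqrt{8/45}=0.42\ldots$ for primes $p\equiv1\pmod8$, with a positive central
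value and an effective $o(1)$. Under the Generalized Riemann Hypothesis (GRH)
one gains a further factor $\sqrt{\log\log\log X}$; see Darbar--Maiti
\cite{DM25} for all discriminants, and Gao \cite{Ga26} and
Dong--Wang--Zhang--Zhao \cite{DWZZa} for the characters $\chi_{8p}$.

Most of the work in \cite{FHX} concerns the off-diagonal terms, which are sums
of quadratic characters over primes. As in \cite{BP22}, the conductors are
divided into three ranges. The first requires Page's theorem and an analysis of
a possible exceptional zero. The second requires Montgomery's zero-density
estimate. The third requires Vaughan's identity and bilinear estimates from
\cite{BP22}, which rest on Heath-Brown's quadratic large sieve \cite{HB95}.
We replace these three arguments by a single one, and obtain a stronger result.

\begin{theorem}\label{thm:main}
As $X\to\infty$,
\[
 \max_{\substack{X<p\le 2X\\ \text{prime }p\equiv1\ (\mathrm{mod}\ 8)}}
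 L(\tfrac12,\chi_p)\ge
 \exp\bigg(\Big(\frac1{\sqrt2}+o(1)\Big)\sqrt{\frac{\log X}{\log\log X}}\bigg),
\]
and the $o(1)$ term is effective.
\end{theorem}

\begin{remark}
Soundararajan's resonator of length $M$ uses primes from $\log M\log\log M$
onwards. We start at $(\log M)^{1+3\delta}$ instead. This costs only
$O(\delta)$ in the final constant, and it makes the weight of the character
$(\frac{a}{\cdot})$ in the first moment decay like a fixed power of $|a|$,
relative to the main term and with no loss of $\log X$. Heath-Brown's density
estimate then shows that the sum over $a$ converges uniformly in $X$. It remains
to let $X\to\infty$ for each fixed $a$, which is the prime number theorem for a
fixed modulus.
\end{remark}

\begin{remark}
The resonance method and the shape of the coefficients are due to Soundararajan
\cite{So08}. The expansion of the first moment into character sums over primes,
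and the use of density estimates on those sums, follow \cite{BP22,FHX}. As we
recall, Baluyot and Pratt also point out that Heath-Brown's density estimate
could replace Vaughan's identity in their third range \cite[\S6.5]{BP22}.
Dropping primality in the denominator is taken from \cite{FHX}. Discarding
diagonal terms by positivity is a familiar step, used for example in
\cite{DWZZa}. Our contribution is the uniform convergence argument described
above.
\end{remark}

We quote two standard results in \S\ref{sec:prelim}. In \S\ref{sec:res} we
deduce Theorem \ref{thm:main} from two propositions, which are proved in
\S\ref{sec:diag} and \S\ref{sec:off}. Some comments on the method are given in
\S\ref{sec:rem}.

\section{Notation and preliminary results}\label{sec:prelim}

The letters $p$ and $q$ denote primes, and $\tau$ is the divisor function.
We fix $0<\delta<\frac18$ and take $X$ large in terms of $\delta$. Implied
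constants and rates of convergence may depend on $\delta$, on $\varepsilon$ and
on the function $\Phi$ below. All of them are effective.

\begin{lemma}\label{lem:afe}
For $p\equiv1\pmod8$,
\[
 L(\tfrac12,\chi_p)=2\sum_{n\ge1}\Big(\frac np\Big)\frac1{\sqrt n}
 V\Big(\frac{n^2}{p}\Big),
 \qquad
 V(\xi)=\frac1{\Gamma(\frac14)}\int_{\pi\xi}^\infty e^{-t}t^{-3/4}\dd t .
\]
\end{lemma}

\begin{proof}
The character $\chi_p=(\frac{\cdot}{p})$ is even and primitive, with root
number $1$. The theta integral of \cite[Chapter 9]{Da00} at $s=\frac12$ is
\[
 \Big(\frac p\pi\Big)^{1/4}\Gamma(\tfrac14)L(\tfrac12,\chi_p)
 =2\sum_{n\ge1}\chi_p(n)\int_1^\infty e^{-\pi n^2x/p}x^{-3/4}\dd x .
\]
Substitute $t=\pi n^2x/p$.
\end{proof}

The function $V$ is positive and decreasing, with $V(\xi)\ll e^{-\xi}$ and
$\xi^jV^{(j)}(\xi)\ll_j1$. Fix a smooth function $\Phi:\mathbb R\to[0,1]$,
supported in $[1,2]$ and equal to $1$ on $[\frac54,\frac74]$, and put
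\[
 W_\xi(x)=\Phi(x)V(\xi/x).
\]
Then $W_\xi$ is nonnegative and supported in $[1,2]$, and
\begin{equation}\label{eq:W}
 W_\xi^{(j)}(x)\ll_j1\qquad\text{uniformly for }\xi>0 .
\end{equation}

Let $N(\sigma,T,\chi)$ count the zeros $\rho=\beta+i\gamma$ of $L(s,\chi)$ with
$\beta\ge\sigma$ and $|\gamma|\le T$. Let $S(Q)$ be the set of primitive
quadratic characters of conductor at most $Q$.

\begin{lemma}[Heath-Brown {\cite[Theorem 3]{HB95}}]\label{lem:HB}
For $Q,T\ge2$, $\frac12\le\sigma\le1$ and $\varepsilon>0$,
\[
 \sum_{\chi\in S(Q)}N(\sigma,T,\chi)\ll_\varepsilon
 (QT)^\varepsilon Q^{g(\sigma)}T^{\frac{3-2\sigma}{2-\sigma}},
 \qquad g(\sigma)=\frac{3(1-\sigma)}{2-\sigma}.
\]
\end{lemma}

This estimate comes from the quadratic large sieve by the usual zero-detection
method; see also \cite{CZ22}. Siegel's theorem plays no part in its proof, and
the constant is effective. We only need the weaker bound
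$Q^{g(\sigma)+\varepsilon}T^2$.

\section{Soundararajan's resonance method}\label{sec:res}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[
 M=X^{1/8-\delta},\qquad \mathcal L=\sqrt{\log M\log\log M},\qquad
 y=(\log M)^{1+3\delta}.
\]
Let $b$ be the multiplicative function, supported on square-free integers, with
\[
 b(q)=\frac{\mathcal L}{\sqrt q\log q}\quad\text{for }y<q\le M,
\]
and $b(q)=0$ for all other primes. If $q>y$, then $\log q\ge2\sqrt{\log\log M}$
and $\log M\le q^{1/(1+3\delta)}\le q^{1-2\delta}$. Hence
\begin{equation}\label{eq:decay}
 2b(q)\le q^{-\delta}\qquad\text{for every prime }q .
\end{equation}
Mertens' theorem and partial summation give
\begin{equation}\label{eq:mertens}
 \sum_{y<q\le M}\frac1{q\log q}=\frac{1+o(1)}{\log y}
 =\frac{1+o(1)}{(1+3\delta)\log\log M}.
\end{equation}

From now on $m,m_1,m_2$ lie in the support of $b$, so they are odd and
square-free. Define $R(n)=\sum_{m\le M}b(m)(\frac nm)$ and
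\begin{align*}
 M_1&=\sum_{p\equiv1\ (\mathrm{mod}\ 8)}(\log p)\Phi\Big(\frac pX\Big)R(p)^2,\\
 M_2&=\sum_{p\equiv1\ (\mathrm{mod}\ 8)}(\log p)\Phi\Big(\frac pX\Big)R(p)^2
 L(\tfrac12,\chi_p).
\end{align*}
In $M_2$ we replace $(\frac pm)$ by $(\frac mp)$, by quadratic reciprocity, and
insert Lemma \ref{lem:afe}. Since $|R(p)|\le M$ and $V$ decays exponentially,
the terms with $n>X^{1/2+\delta}$ contribute $O(1)$. For odd $p$, the indicator
of $p\equiv1\pmod 8$ is $\frac14\sum_{\nu\in\{\pm1,\pm2\}}(\frac\nu p)$.
Therefore
\begin{multline}\label{eq:expand}
 M_2=\frac12\sum_{\nu\in\{\pm1,\pm2\}}\ \sum_{m_1,m_2\le M}\
 \sum_{n\le X^{1/2+\delta}}\frac{b(m_1)b(m_2)}{\sqrt n}\\
 \times\sum_p(\log p)\Big(\frac{\nu m_1m_2n}{p}\Big)
 W_{n^2/X}\Big(\frac pX\Big)+O(1).
\end{multline}
Write $\nu m_1m_2n=a\ell^2$, where $a$ is square-free and of either sign. We have
\[
 |a|\ell^2\le 2M^2X^{1/2+\delta}\le X^{3/4}<p,
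\]
so the symbol in \eqref{eq:expand} equals $(\frac ap)$. Let $\mathcal M_2$ be the
contribution of the terms with $a=1$, and $\mathcal R_2$ that of the terms with
$a\ne1$. Thus $M_2=\mathcal M_2+\mathcal R_2+O(1)$. Finally, put
\[
 Z=\prod_{y<q\le M}\Big(1+\frac{2b(q)}{\sqrt q}+b(q)^2\Big).
\]

\begin{proposition}\label{prop:diag}
We have $M_1\ll X\log X\prod_q(1+b(q)^2)$ and $\mathcal M_2\gg ZX\log X$.
\end{proposition}

\begin{proposition}\label{prop:off}
We have $\mathcal R_2=o(ZX\log X)$, with an effective rate.
\end{proposition}

These propositions give $M_2\gg ZX\log X$. In particular $M_1>0$, and $M_2/M_1$
is a weighted average of the real numbers $L(\frac12,\chi_p)$. Hence
\[
 \max_{\substack{X<p\le2X\\ p\equiv1\ (\mathrm{mod}\ 8)}}L(\tfrac12,\chi_p)
 \ge\frac{M_2}{M_1}
 \gg\prod_{y<q\le M}\Big(1+\frac{2b(q)}{\sqrt q\,(1+b(q)^2)}\Big).
\]
By \eqref{eq:decay}, $\max_q b(q)\to0$. So by \eqref{eq:mertens} the logarithm
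of the product is
\[
 (2+o(1))\sum_{y<q\le M}\frac{\mathcal L}{q\log q}
 =\bigg(\frac{2\sqrt{1/8-\delta}}{1+3\delta}+o(1)\bigg)
 \sqrt{\frac{\log X}{\log\log X}} .
\]
The constant tends to $1/\sqrt2$ as $\delta\to0$. Thus, for each $c<1/\sqrt2$,
the maximum exceeds $\exp(c\sqrt{\log X/\log\log X})$ for all $X$ beyond an
effectively computable $X_0(c)$. This is the assertion of the theorem.
\end{proof}

\section{Estimation of diagonal terms}\label{sec:diag}

For a pair $m_1,m_2$, write $m_0=m_1m_2/(m_1,m_2)^2$. Summed over all pairs,
with no restriction on size, the weights $b(m_1)b(m_2)/\sqrt{m_0}$ have total
$Z$. Dividing them by $Z$ gives a probability measure $\mathbb P$ on pairs, with
expectation $\mathbb E$. Under this measure the primes behave independently:
$q$ divides neither number, only $m_1$, only $m_2$, or both, with probabilities
proportional to
\begin{equation}\label{eq:local}
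 1,\qquad \frac{b(q)}{\sqrt q},\qquad \frac{b(q)}{\sqrt q},\qquad b(q)^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:diag}]
If $m_1\ne m_2$, then $(\frac{\cdot}{m_1m_2})$ is a nonprincipal character
modulo $m_1m_2$, and its partial sums are at most $m_1m_2$ in absolute value.
Since $0\le b\le1$, it follows that
\[
 \frac{M_1}{\log 2X}\le\sum_{n\le2X}R(n)^2\le2X\sum_{m\le M}b(m)^2+M^4
 \ll X\prod_q(1+b(q)^2).
\]

Every term of $\mathcal M_2$ is nonnegative. We keep those with $\nu=1$ and
$n=m_0k^2$, where $k\le X^{1/8}$. As $m_0\le M^2\le X^{1/4}$, these have
$n\le\sqrt X$, and so $W_{n^2/X}(p/X)\ge V(1)\Phi(p/X)$. The sum over $p$ is then
$\gg X$ by the prime number theorem, and the sum of $1/k$ is $\gg\log X$. Thus
\[
 \mathcal M_2\gg X\log X\sum_{m_1,m_2\le M}\frac{b(m_1)b(m_2)}{\sqrt{m_0}}
 =ZX\log X\cdot\mathbb P(m_1,m_2\le M).
\]
By \eqref{eq:local} and \eqref{eq:mertens},
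\begin{align*}
 \mathbb E\log\operatorname{lcm}(m_1,m_2)
 &\le\sum_{y<q\le M}\Big(b(q)^2+\frac{2b(q)}{\sqrt q}\Big)\log q\\
 &=\frac{1+o(1)}{1+3\delta}\log M+O(\mathcal L\log\log M)\le(1-\delta)\log M .
\end{align*}
Markov's inequality now gives $\mathbb P(m_1,m_2\le M)\ge\delta$, as required.
\end{proof}

\section{Estimation of off-diagonal terms}\label{sec:off}

In this section $\sum^\flat$ runs over square-free integers $a\ne1$ of either
sign. Put
\[
 E(a)=\sup_{\xi>0}\frac1X\bigg|\sum_p(\log p)\Big(\frac ap\Big)
 W_\xi\Big(\frac pX\Big)\bigg|,
 \qquad H(A)=\max\big(1,A^{1/2}X^{-1/8}\big).
\]

\subsection{Evaluation of $E(a)$ on average}

It is essential that the loss in the next lemma is $A^\varepsilon$ and not
$X^\varepsilon$.

\begin{lemma}\label{lem:mean}
For $1\le A\le X^{3/4}$ and $\varepsilon>0$,
\[
 \sumflat_{|a|\le A}E(a)\ll_\varepsilon A^\varepsilon H(A).
\]
\end{lemma}

\begin{proof}
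Let $\psi_a\in S(4A)$ be the character of the field $\mathbb Q(\sqrt a)$. Then
$\psi_a(p)=(\frac ap)$ for odd $p$, and distinct $a$ give distinct characters.
By \eqref{eq:W}, the Mellin transform
$\widetilde W_\xi(s)=\int_1^2W_\xi(x)x^{s-1}\dd x$ is $O((1+|s|)^{-3})$ for
$-\frac12\le\Re s\le2$, uniformly in $\xi$. Mellin inversion and a shift of the
contour to $\Re s=-\frac12$ give the usual explicit formula
\[
 \sum_n\Lambda(n)\psi_a(n)W_\xi\Big(\frac nX\Big)
 =-\sum_\rho X^\rho\,\widetilde W_\xi(\rho)+O(\log X),
\]
where $\rho$ runs over the nontrivial zeros of $L(s,\psi_a)$. Higher prime powers
contribute $O(X^{1/2})$ to the left side, and the zeros are symmetric about the
critical line. Hence
\begin{equation}\label{eq:explicit}
 \sumflat_{|a|\le A}E(a)\ll AX^{-1/2}+\sum_{\chi\in S(4A)}\
 \sum_{\substack{L(\rho,\chi)=0\\ \beta\ge1/2}}
 \frac{X^{\beta-1}}{(1+|\gamma|)^3}.
\end{equation}
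The first term is at most $H(A)$, because $A\le X^{3/4}$.

We claim that
\begin{equation}\label{eq:claim}
 A^{g(\beta)}X^{\beta-1}\le H(A)\qquad(\tfrac12\le\beta\le1).
\end{equation}
For $A\le X^{1/4}$ this holds because $g(\beta)\le3(1-\beta)$. For $A=X^{3/4}$
it holds because
\[
 \frac34g(\beta)+\beta-1=\frac14-\frac{(2\beta-1)^2}{4(2-\beta)}\le\frac14 .
\]
For $X^{1/4}\le A\le X^{3/4}$ the logarithms of both sides of \eqref{eq:claim}
are linear in $\log A$, so the claim follows from the two endpoints.

Divide the zeros in \eqref{eq:explicit} into boxes
$\sigma\le\beta<\sigma+\varepsilon$, $T\le1+|\gamma|<2T$, where
$\sigma=\frac12,\frac12+\varepsilon,\ldots$ is less than $1$ and
$T=1,2,4,\ldots$. By Lemma \ref{lem:HB}, a box contains
$O(A^{g(\sigma)+\varepsilon}T^2)$ zeros. By \eqref{eq:claim} and the bound
$|g'|\le3$, each of them contributes at most
$H(A)A^{-g(\sigma)+3\varepsilon}T^{-3}$. So the box contributes
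$O(A^{4\varepsilon}H(A)/T)$. Sum over $T$ and over the $O_\varepsilon(1)$ values
of $\sigma$, and replace $\varepsilon$ by $\varepsilon/4$.
\end{proof}

\subsection{Evaluation of $\mathcal R_2$}

\begin{proof}[Proof of Proposition \ref{prop:off}]
Fix $a\ne1$, $\nu$, $m_1$ and $m_2$ in \eqref{eq:expand}, and put $d=(a,m_0)$.
The integers $n$ that give rise to $a$ have the form $rk^2$, where $r$ is the
square-free part of $|\nu a|m_0$. Since $|a|m_0/d^2$ is square-free and
$|\nu|\le2$, we have $r\ge|a|m_0/(2d^2)$. The sum of $n^{-1/2}$ over these $n$
is therefore $\ll d\log X/\sqrt{|a|m_0}$. Also $d\le m_0\le X^{1/4}$.
Grouping the pairs $m_1,m_2$ according to $d$, and then dropping the condition
$m_1,m_2\le M$, we obtain
\[
 \frac{|\mathcal R_2|}{ZX\log X}\ll\sumflat_{|a|\le X^{3/4}}
 \frac{E(a)}{\sqrt{|a|}}\sum_{\substack{d\mid a\\ d\le X^{1/4}}}
 d\;\mathbb P(d\mid m_0).
\]
By \eqref{eq:local} and \eqref{eq:decay},
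\[
 \mathbb P(d\mid m_0)\le\prod_{q\mid d}\frac{2b(q)}{\sqrt q}\le d^{-1/2-\delta}.
\]
So the inner sum is at most $\tau(|a|)D^{1/2-\delta}$, where
$D=\min(|a|,X^{1/4})$. Now $\sqrt{D/|a|}=1/H(|a|)$ and $D\ge|a|^{1/3}$, while
$\tau(|a|)\ll|a|^{\delta/12}$. Therefore
\begin{equation}\label{eq:final}
 \frac{|\mathcal R_2|}{ZX\log X}\ll
 \sumflat_{|a|\le X^{3/4}}\frac{E(a)}{|a|^{\delta/4}H(|a|)} .
\end{equation}

Split this sum into blocks $A/2<|a|\le A$, with $A=2^{-j}X^{3/4}$. By Lemma
\ref{lem:mean} with $\varepsilon=\delta/8$, each block contributes
$O(A^{-\delta/8})$. Hence, for any $B\ge1$,
\[
 \frac{|\mathcal R_2|}{ZX\log X}\ll B^{-\delta/8}+\sumflat_{|a|\le B}E(a),
\]
with an implied constant independent of $B$ and $X$. The first term is as small
as we please if $B$ is a large constant. For each of the finitely many $a$ in
the second term, partial summation, \eqref{eq:W} and the prime number theorem
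for the fixed nonprincipal character $\psi_a$ give
\[
 E(a)\ll\frac1X\max_{x\le2X}\bigg|\sum_{p\le x}\psi_a(p)\log p\bigg|
 \ll_a\frac1{\log X}.
\]
The last constant is effective, since the modulus is fixed
\cite[Chapter 20]{Da00}. Choosing first $B$ and then $X$ proves the proposition.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

The argument allows exceptional zeros to exist. A character with such a zero
may have $E(a)\asymp1$, but then $|a|$ must grow with $X$, and its weight in
\eqref{eq:final} tends to zero. In particular, we make no use of the zero-free
half-plane $\Re s>\frac78$ from the recent preprint \cite{OA26}.
Dong, Wang, Zhang and Zhao \cite{DWZZb} use that half-plane to gain the factor
$\sqrt{\log\log\log X}$ for $L(\frac12+it,\chi_p)$ when $t$ may vary in a fixed
interval. They explain in \cite[\S4]{DWZZb} why their method does not reach the
single point $t=0$.

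The constant in Theorem \ref{thm:main} is $2\sqrt{1/8}$, and it reflects the
length $X^{1/8-\delta}$ of the resonator. At $A=X^{3/4}$, equality in
\eqref{eq:claim} holds only for $\beta=\frac12$. So the length is limited here
by zeros on the critical line, and a better density estimate alone would not
improve the constant.

\end{document}
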